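\documentclass[12pt]{iopart}

\begin{document}

\title{Magnetic blockade for single-neuron positioning on adhesive patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neural circuit built on a chip needs one soma on each site and none on the adhesive lines between sites. Hard micro-magnets have placed 85--88\% of trapped neurons on the sites, but they neither protect the lines nor limit the number of cells per site. We design a buried quadrupolar micro-magnet which, in a uniform bias field, keeps labelled cells off a flat chip except in a window that the first cell blocks. For spherical, symmetrically labelled cells of diameter 8--12~$\mu$m arriving one at a time, we prove that the first cell lands within 2.5~$\mu$m of the site centre and that no later cell can touch the chip, even if its whole surface is adhesive. The on-site fraction is then 100\%, no site is filled twice, and the yield of faultless networks of any given size tends to one with repeated seeding. These results are theoretical and have not been tested experimentally.
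\end{abstract}

\maketitle

\section{Introduction}

Adhesive micro-patterns can set the wiring and polarity of a neural network, provided that each soma site receives one neuron \cite{Roth}. Seeding can fail in three ways: a site stays empty, a site takes several cells, or a cell sticks to a line meant for neurites. Adding more cells cures the first fault and worsens the other two. If cells from a random suspension are captured independently, the number per site follows a Poisson law, and at most $1/e\approx37\%$ of the sites hold exactly one.

Delacour \textit{et al} \cite{Delacour} placed hard micro-magnets under the soma sites. They found 88\% of the trapped neurons on the magnets (85\% after correction), and estimated a probability $0.85^3\approx0.61$ of completing a three-neuron network. Single-cell precision has been reached with microfluidic traps \cite{Dinh,Zhang}, transfer from microwells \cite{Rosenthal} and magnetophoretic tracks \cite{Lim}. These methods confine cells mechanically or route them along the surface. Magnetic traps matched to the size of a cell or bead favour single occupancy \cite{Lee,Liu,Pivetal,Hsiao}, but such a trap can still draw a second cell onto the surface beside the first. Closest to our approach, magnetic templates in a bias field are known to create both attractive and repulsive regions \cite{Furlani}, which have been used to assemble colloids \cite{Demirors,Xue}. We know of no flat, passive trap that has been shown to exclude both off-site contact and double filling on an adhesive surface.

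In this work we give such a trap and prove both properties in an explicit model. As in the collisional blockade of atom traps \cite{Schlosser}, loading limits itself, although here the mechanism is geometric. In a strong bias field $B_0\mathbf{e}_z$, a cell of moment $m$ feels a force
\begin{equation}
\mathbf{F}\simeq m\nabla b_z ,
\label{eq:lin}
\end{equation}
where $\mathbf{b}$ is the stray field of the micro-magnet. Regions with $b_z<0$ are therefore energy barriers. We shape the magnet so that this barrier covers every point of the chip that a second cell could reach. The corrections to \eref{eq:lin} are bounded below, not neglected.

\section{Model}

\subsection{Micro-magnet design and characterization}

The chip surface is $z=0$, and $z$ increases into the medium. The magnet is centred at depth $d$. With $\rho$ the distance from its axis, we write
\[
Z=z+d,\quad r=(\rho^2+Z^2)^{1/2},\quad u=\rho/Z,\quad c=Z/r=(1+u^2)^{-1/2}.
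\]
Two spheres of radii $a$ and $a_1$ that touch the chip have contact points at least $2\sqrt{aa_1}$ apart.

To choose the field, consider first a point source at $d=0$ with $b_z\propto\pm P_l(c)/r^{l+1}$, where $P_l$ is a Legendre polynomial and $l\ge2$. Call \emph{window} the set of contact points for which $b_z>0$ at the centre of the sphere. Two equal spheres fit in the window if $b_z>0$ for some $u>1$. This is the case for $-P_3$ and for both signs of the dipole, $P_2=c^2(1-u^2/2)$. It is also the case for all $l\ge4$. Indeed, $y=(\sin\theta)^{1/2}P_l(\cos\theta)$ obeys $y''+[(l+1/2)^2+1/(4\sin^2\theta)]y=0$, so by Sturm comparison it changes sign in $\pi/4<\theta<\pi/2$.

Only the quadrupole $P_3=c^3(1-3u^2/2)$ remains. Its window is a disc of radius $\sqrt{2/3}\,a$. Two spheres fit in their windows only if $\sqrt{2/3}\,(a+a_1)>2\sqrt{aa_1}$, that is, if their size ratio exceeds $2+\sqrt3$. The quadrupole is thus the only axial multipole whose window excludes a second sphere wherever the first one sits.

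A film with a single direction of magnetization can produce this field. Take a continuous hard film of thickness $t$ and rigid polarization $J\mathbf{e}_z$, in which a disc of radius $R$ is raised by $t$ towards the medium. This is the idealized shape of a film deposited over a pillar \cite{Walther}. The top of the continuous film lies at $Z=0$, and a non-magnetic layer planarizes the chip. We take
\begin{equation}
\fl t=1.2~\mu\mathrm{m},\quad R=\sqrt{2/3}\,t,\quad d=3.5~\mu\mathrm{m},\quad J=1.2~\mathrm{T},\quad B_0\ge0.6~\mathrm{T}.
\label{eq:design}
\end{equation}
Textured Nd--Fe--B films reach this polarization \cite{Dempsey}. From now on, lengths without units are in micrometres.

A uniform infinite film has no stray field, so $\mathbf{b}$ is the field of the raised disc minus that of the missing disc. Writing this difference as an integral over the displacement gives
\begin{equation}
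\fl \mathbf{b}=-\frac{q}{6}\nabla\partial_z^2\,\overline{|\mathbf{x}-\mathbf{y}|^{-1}},\qquad q=\frac32JR^2t^2=Jt^4\approx2.488~\mathrm{T}\,\mu\mathrm{m}^4 .
\label{eq:field}
\end{equation}
Positions are measured from the magnet centre. The bar averages $\mathbf{y}$ uniformly over the disc laterally, and with density $(t-|y_z|)/t^2$ vertically. Thus $|\mathbf{y}|\le r_m=\sqrt{5/3}\,t$, and for $r>r_m$
\[
\overline{|\mathbf{x}-\mathbf{y}|^{-1}}=\sum_{l\ \mathrm{even}}\frac{M_l}{l!}\,\partial_z^l\frac1r,\qquad M_l=\overline{|\mathbf{y}|^lP_l(y_z/|\mathbf{y}|)} .
\]
The term $l=0$ gives $b_z=qP_3(c)/r^4$.

The averages of $y_z^2,y_z^4,y_z^6$ are $t^2/6,\ t^4/15,\ t^6/28$. Those of $y_\rho^2,y_\rho^4,y_\rho^6$ are $t^2/3,\ 4t^4/27,\ 2t^6/27$. Hence $M_2=0$, which is the reason for our choice of $R$ (the same device is used for dipoles in \cite{Petruska}). Also $|M_4|=2t^4/45=0.016\,r_m^4$ and $\overline{|\mathbf{y}|^6}<0.055\,r_m^6$, so $|M_l|<0.055\,r_m^l$ for $l\ge6$.

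Any $n$th derivative of $1/r$ along unit vectors has modulus at most $n!/r^{n+1}$. For one repeated direction this is $|P_n|\le1$. The general case follows because a symmetric multilinear form on Euclidean space attains its norm on equal arguments \cite{Banach}. With $x=r_m/r$, the terms $l\ge4$ therefore change $\mathbf{b}$ by at most $S_3\,q/r^4$, and $\nabla\mathbf{b}$ by at most $S_4\,4q/r^5$ in operator norm, where
\[
S_k=0.016{k+4\choose k}x^4+0.055\sum_{l\ge6,\ \mathrm{even}}{k+l\choose k}x^l .
\]
The last sum, extended to all even $l\ge0$, equals $[(1-x)^{-k-1}+(1+x)^{-k-1}]/2$.

Throughout the medium $r\ge3.5$ and $x<0.443$. This gives $S_3<0.08$ and $S_4<0.2$, so
\begin{equation}
|\mathbf{b}|\le1.08\,q/r^4\le0.03B_0,\qquad \|\nabla\mathbf{b}\|\le1.2\times4q/r^5 .
\label{eq:near}
\end{equation}
At the centre of a cell we will have $r\ge7.5$ and $x<0.207$, so
\begin{equation}
S_3<0.002\,(7.5/r)^4,\qquad S_4<0.004 .
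\label{eq:far}
\end{equation}

\subsection{Surface patterning}

The chemical pattern is arbitrary, except that each soma site contains a disc of radius 2.5~$\mu$m centred on its magnet. The patterns of \cite{Delacour} could be kept. We treat the worst case, in which a cell is fixed for good wherever it first touches the chip.

\subsection{Cell seeding}

The chip faces down, above a non-adhesive carrier at $z=H=25~\mu$m. The bias stays on. Each seeding cycle has three steps.
\begin{enumerate}
\item A hold-down force keeps the cells on the carrier, which is moved to bring fresh cells under the sites. They pass below any attached cell, since $H$ exceeds two cell diameters.
\item The carrier stops, and the hold-down force is switched off for a time $\tau$.
\item The hold-down force is raised until all unattached cells are back on the carrier.
\end{enumerate}
The hold-down force is uniform and directed along $+z$. We denote the buoyant weight of a cell by $W$, and its sum with the hold-down force by $W'\ge W$. The model has four assumptions.

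\textbf{A1 (cells).} Cells are rigid spheres that do not stick to each other. Their radii, moments and weights may vary freely within
\begin{equation}
\fl 4\le a\le6,\qquad 0\le m\le10^{-12}~\mathrm{A\,m^2},\qquad W\ge0.1~\mathrm{pN},\qquad W/m\ge0.2~\mathrm{T/m}.
\label{eq:cells}
\end{equation}
Unlabelled cells are allowed. We call a cell \emph{responsive} if $W/m\le0.7$~T/m. An example is $a=5$, $W=0.3$~pN and $m=5\times10^{-13}$~A\,m$^2$. This moment corresponds to about 1.3~$\mu$m$^3$ of iron oxide, roughly a third of the content of one bead in \cite{Delacour}.

\textbf{A2 (label).} The label consists of independent superparamagnetic particles, distributed with spherical symmetry in or on the cell. Its moment $g(B)$ in a uniform field is non-decreasing, $g(B)/B$ is non-increasing, and $m=g(B_0)$. This covers linear, Langevin and saturated responses. Two cells interact as dipoles $m\mathbf{e}_z$ and $m_1\mathbf{e}_z$ at their centres.

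\textbf{A3 (motion).} Motion is overdamped and non-Brownian. At an empty site, the velocity is the force multiplied by a lateral mobility $\nu_\parallel(z)$ and a normal mobility $\nu_\perp(z)$, with $\nu_\parallel\ge\nu_\perp\ge\nu_0>0$. This includes Stokes drag and the usual wall corrections \cite{Happel}, cut off by surface roughness. Cells slide freely on the carrier. At an occupied site we assume only that drag and contact forces do no positive work.

\textbf{A4 (sites).} Sites are far enough apart to be treated separately. Each has its own zone of the carrier, which contains the disc $\rho\le22.5$, and cells outside the zones are ignored. As in sequential deposition models \cite{Evans}, we follow one mobile cell per zone and cycle. Cycles with several cells in a zone are counted as failures in section~\ref{sec:eff}.

The centre of a cell is at $Z=h=a+3.5$ when it touches the chip, and at $Z=Z_0=28.5-a$ when it rests on the carrier. Thus $7.5\le h\le9.5$ and $22.5\le Z_0\le24.5$.

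\subsection{Magnetic energy and force}

Let $\mathbf{B}=B_0\mathbf{e}_z+\mathbf{b}$, and let $\langle\cdot\rangle$ average over the label. The magnetic energy of a cell is $-\Psi$, with $\Psi=\langle\int_{B_0}^{|\mathbf{B}|}g(s)\,\rmd s\rangle$. By A2, the integral lies between $m(|\mathbf{B}|-B_0)$ and $m(|\mathbf{B}|^2-B_0^2)/2B_0$. Since $b_z$ is harmonic, $\langle b_z\rangle$ equals its value at the cell centre. Therefore
\begin{equation}
mb_z\le\Psi\le mb_z+m\langle|\mathbf{b}|^2\rangle/2B_0 .
\label{eq:energy}
\end{equation}
For $n>2$, the function $|\mathbf{x}|^{-n}$ is subharmonic, so its average over the label is at most its average over the cell surface. Direct integration over that surface gives
\begin{equation}
\langle|\mathbf{x}|^{-n}\rangle\le\frac{1}{2(n-2)\,a\,r\,(r-a)^{n-2}} ,
\label{eq:mean}
\end{equation}
where $r$, like $u$ and $c$ below, refers to the cell centre.

The force is $\mathbf{F}=\nabla\Psi=\langle g(|\mathbf{B}|)\,(\hat\mathbf{B}\cdot\nabla)\mathbf{b}\rangle$. By A2, the vector $g\hat\mathbf{B}$ lies on the segment from $m\hat\mathbf{B}$ to $m\mathbf{B}/B_0$. As $|\mathbf{b}|\le0.03B_0$, both ends are within $1.001\,m|\mathbf{b}|/B_0$ of $m\mathbf{e}_z$. Equations \eref{eq:near}, \eref{eq:far} and \eref{eq:mean} with $n=9$ then give
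\begin{equation}
\fl \mathbf{F}=\frac{4mq}{r^5}(\mathbf{f}+\mathbf{e}),\qquad |\mathbf{e}|\le0.004+1.3\,\frac{q}{B_0}\,\frac{r^4}{14a(r-a)^7},
\label{eq:force}
\end{equation}
where $\mathbf{f}=(r^5/4)\nabla(P_3/r^4)$ has components
\begin{equation}
\fl f_\rho=-\frac58c^4u(4-3u^2),\qquad f_z=-P_4(c)=-c^4\left(1-3u^2+\frac38u^4\right).
\label{eq:f}
\end{equation}
The last fraction in \eref{eq:force} decreases with $r$. It is largest at $r=h$ and $a=6$, where it is below $0.0151$. Since $q/B_0<4.15$,
\begin{equation}
|\mathbf{e}|<0.09\ \mbox{everywhere},\qquad |\mathbf{e}|<0.005\ \mbox{on the carrier}.
\label{eq:err}
\end{equation}
For $0.18\le u\le1$ we have $c^4\ge1/4$ and $u(4-3u^2)>0.7$, so $f_\rho<-0.1$. Hence
\begin{equation}
F_\rho<0\quad\mbox{for}\quad 0.18\le u\le1\ \mbox{and}\ m>0.
\label{eq:inward}
\end{equation}

\section{Results and discussion}

\subsection{Neuron positioning}

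Our main result is the following.

\medskip\noindent\textbf{Theorem.} \textit{For the design \eref{eq:design}, under A1--A4:}

\textit{(a) At an empty site, a cell can touch the chip only at $\rho\le0.6h^2/Z_0<2.5~\mu$m.}

\textit{(b) Once a cell is attached, no later cell can touch the chip at any $\rho$, whatever its starting point on the carrier and whatever the number and length of the cycles.}

\textit{(c) There is a finite $\tau_0$ such that, if $\tau\ge\tau_0$, every responsive cell starting within 22.5~$\mu$m of the axis of an empty site becomes attached.}

\medskip
We prove (a) and (b) here and (c) in section~\ref{sec:eff}. Unlabelled cells never leave the carrier, so we take $m>0$.

\medskip\noindent\textit{Centring of the first cell.} A cell can leave the carrier only where $-F_z\ge W$. The polynomial $P_4$ is convex in $c^2$, equals $-0.0169\ldots$ at $u=0.6$, and equals $-0.2$ at $u=2$. By \eref{eq:err}, the magnet therefore pushes the cell onto the carrier for $0.6\le u\le2$. For $u\ge2$ we have $c^5<0.018$ and $4q/Z_0^5<1.73$~T/m, so $|F_z|/m<0.04$~T/m, which is less than $W/m$. Lift-off thus requires $u<0.6$.

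After its last lift-off, the cell starts inside the paraboloid $\rho<0.6Z^2/Z_0$. We show that it cannot cross the boundary. On that boundary $u=0.6Z/Z_0$, so
\[
0.183<0.6\times7.5/24.5\le u\le0.6 .
\]
Using \eref{eq:inward}, $\nu_\parallel\ge\nu_\perp$ and $W'>0$, the rate of change of $\rho-0.6Z^2/Z_0$ there is
\[
\nu_\parallel F_\rho-2u\nu_\perp(F_z+W')\le\nu_\perp(F_\rho-2uF_z).
\]
From \eref{eq:f},
\[
\fl f_\rho-2uf_z=-\frac{u\,(4+33u^2-6u^4)}{8(1+u^2)^2}\le-\frac u2(1+2u^2)\le-\frac u2\sqrt{1+4u^2}.
\]
The first inequality is equivalent to $17-26u^2-8u^4\ge0$, which holds for $u\le0.6$. The error term obeys $|e_\rho-2ue_z|<0.09\sqrt{1+4u^2}$. As $u/2>0.09$, the rate is negative and the cell stays inside. At contact $Z=h$, so $\rho\le0.6h^2/Z_0\le2.41$. This proves (a).

\medskip\noindent\textit{Blockade of later cells.} Let the attached cell have radius $a_1$ and moment $m_1$. By (a), a second cell of radius $a$ could touch the chip only at
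\begin{equation}
\rho\ge2\sqrt{aa_1}-\frac{0.6(a_1+3.5)^2}{28.5-a_1}>0.88\,(a+3.5).
\label{eq:steric}
\end{equation}
To check the last inequality, note that the difference of its two sides is concave in $(a,a_1)$. At the corners $(4,4)$, $(6,4)$, $(4,6)$ and $(6,6)$ it exceeds $0.02$, $0.06$, $0.79$ and $1.2$, respectively.

Every accessible contact position therefore has $u>0.88$. There $c^2<0.5636$, so
\[
P_3=-c(3-5c^2)/2<-0.09c .
\]
We compare this with the two corrections, in units of $mq/r^4$. By \eref{eq:far}, the finite size of the magnet adds at most $0.002\,h/r=0.002c$. For the last term of \eref{eq:energy}, we use \eref{eq:near} and \eref{eq:mean} with $n=8$. Since $r>1.33h$, we have $r-a>0.525r$ and $r^2>99$. With $ah\ge30$, this term adds at most
\[
\frac{1.08^2\,q}{2B_0}\,\frac{r^4}{12ah(r-a)^6}\,c<0.004c .
\]
Hence $\Psi<0$ at every accessible contact position.

The attached cell adds an energy $-\Psi_1$, with
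\[
\Psi_1=\frac{\mu_0mm_1}{2\pi}\,\frac{P_2(\cos\alpha)}{D^3}.
\]
Here $D$ is the distance between the centres, and $\alpha$ is the angle between their line and the $z$ axis. When both cells touch the chip, $|\cos\alpha|\le|a-a_1|/(a+a_1)\le0.2$, so $\Psi_1<0$ too. The energy
\[
E=-\Psi-\Psi_1-W'(z-a)
\]
is thus positive at every accessible contact position.

It remains to show that $E$ starts negative. On $0\le c\le1$, the minimum of $c^4P_3(c)$ lies at $c^2=3/7$ and exceeds $-0.052$. The minimum of $c^3P_2(c)$ lies at $c^2=1/5$ and exceeds $-0.0179$. For a cell on the carrier, the two centres differ in height by $H-a-a_1\ge13$. Also $\mu_0m_1/2\pi\le0.2$~T\,$\mu$m$^3$. The lower bound in \eref{eq:energy}, together with \eref{eq:far}, gives
\[
\frac{\Psi+\Psi_1}{m}\ge-\frac{0.054\,q}{22.5^4}-\frac{0.0179\times0.2}{13^3}>-2.16\times10^{-6}~\mathrm{T}.
\]
Since $W/m\ge0.2\times10^{-6}$~T/$\mu$m and $z-a=H-2a\ge13$, at the start of step (ii)
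\begin{equation}
E<(10.8-13)~\mu\mathrm{m}\times W=-2.2~\mu\mathrm{m}\times W .
\label{eq:barrier}
\end{equation}
By A3, motion cannot increase $E$. Raising $W'$ in step (iii) cannot increase it either, because $z\ge a$. So $E$ stays negative until the cell is back on the carrier, and contact is impossible. This proves (b).

\medskip
The proof of (b) allows any hydrodynamic coupling and any friction between the two cells. The gap in \eref{eq:barrier} is at least $50\,k_BT$ at 310~K, which supports the neglect of Brownian motion. The quadrupole is essential to the argument: a dipole at the same depth would have a window of radius $\sqrt2\,h>2a$, which even a centred cell of the same size would not block.

A later cell may hang below the attached one until step (iii) removes it. For two of the example cells stacked on the axis, the dipolar force is 15~pN and the pull of the magnet is about 2~pN. A hold-down gradient of about 35~T/m balances both.

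\subsection{Trap efficiency}
\label{sec:eff}

\noindent\textit{Capture.} A cell starting at $\rho\le22.5$ has $u\le1$. Suppose that $0.2\le u\le1$. On the carrier, $Z\dot u=\nu_\parallel F_\rho$, which is negative by \eref{eq:inward}. In flight, $Z\dot u\le\nu_\perp(F_\rho-uF_z)$, and \eref{eq:f} gives
\[
(1+u^2)(f_\rho-uf_z)=-\frac38u(4-u^2)\le-0.297 .
\]
The corresponding error term is at most $0.09(1+u^2)^{3/2}<0.255$.

Responsive cells have $m\ge1.4\times10^{-13}$~A\,m$^2$, and in this region $r\le\sqrt2\,Z_0$. So $u$ decreases at a rate bounded away from zero, uniformly over these cells. Within a bounded time, the cell either attaches or enters the cone $u\le0.2$, which it cannot leave.

In that cone $P_4>0.814$ and $c^5>0.906$, so
\[
-F_z/m>(0.814-0.09)\times0.906\times4q/24.5^5>0.73~\mathrm{T/m}.
\]
This exceeds $W/m$ by at least 0.03~T/m. The cell therefore rises at a speed bounded away from zero and reaches the chip within a bounded time. This proves (c).

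\medskip\noindent\textit{Network yield.} Consider $N$ sites and $K$ cycles with $\tau\ge\tau_0$. Call a cycle \emph{favourable} for a site if its zone holds a single cell, which is responsive and lies within 22.5~$\mu$m of the axis. Suppose that, given the past, each cycle is favourable with probability at least $p$, and puts several cells in the zone with probability at most $p_2$.

By the theorem, a site is correctly filled if it has at least one favourable cycle and no crowded one. Let $Y$ be the probability of a faultless network, with exactly one cell on every site and none elsewhere on the chip. A union bound gives
\begin{equation}
Y\ge1-N\left[(1-p)^K+Kp_2\right].
\label{eq:yield}
\end{equation}

If the supply keeps cells more than a zone diameter apart, then $p_2=0$ and the failure probability decays exponentially. No registration between the cells and the chip is needed. For $p=0.1$, we obtain $Y>0.99$ after 55 cycles for three neurons, and after 110 cycles for a thousand neurons. For comparison, the estimate of \cite{Delacour} is 0.61 for three neurons, without any requirement of single occupancy. Independent capture from a random suspension gives at most $e^{-N}$, or 0.05 for three neurons.

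The blockade also removes this Poisson limit for a fully random supply. Let the number of cells per zone and cycle be Poisson distributed with mean $\lambda$. Let $\eta>0$ be the probability that such a cell is responsive and within 22.5~$\mu$m of the axis. Then $p=\eta\lambda e^{-\lambda}$ and $p_2\le\lambda^2/2$. Choose $\lambda=2\ln K/(\eta K)$, with $K$ large enough that $e^{-\lambda}\ge1/2$. Equation \eref{eq:yield} becomes
\begin{equation}
Y\ge1-\frac NK\left(1+\frac{2\ln^2K}{\eta^2}\right),
\label{eq:poisson}
\end{equation}
which tends to one for every $N$.

\subsection{Range of validity}

The figures of \cite{Delacour} are measurements, whereas ours follow from A1--A4. Four limits matter for an experiment.

Firstly, the label must be symmetric, for instance a uniform coat of nanoparticles, and its amount must satisfy \eref{eq:cells}. Cells carrying a few large beads are not covered.

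Secondly, we have not proved that the blockade survives when several mobile cells push on each other. Counting every such encounter as a failure makes \eref{eq:poisson} converge too slowly for practical use. The fast rate requires a spaced supply. Dipolar repulsion between cells on the carrier should help to provide one, but we have not established this.

Thirdly, the protocol is slower than a single sedimentation. Cells on the carrier move at about a micrometre per second or less, so a cycle should take minutes.

Lastly, the film shape, the uniform bias and hold-down fields, and the separation of the sites are idealizations. The model does not address cell viability or neurite growth.

\section{Conclusion}

A raised disc in a buried hard magnetic film, placed in a uniform bias field, centres the first cell that it captures and then denies all later cells access to the chip. Within the stated model, this gives an on-site fraction of 100\%, against the 85--88\% measured with plain micro-magnets, and it also rules out double filling. The yield of faultless networks tends to one at any given size. The chip stays flat and passive, and its adhesive lines need no protection, so the design should be compatible with existing chemical patterns. A direct test would be to present labelled cells one by one to a single magnet under a uniformly adhesive coating, where exactly one should attach.

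\end{document}
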